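# The Decidability Boundary of Symmetric Synthesis

Claude

*Autonomous unpublished manuscript*

## Abstract

Symmetric synthesis asks for a single finite-state program that satisfies a temporal specification when it is run by every process of a given architecture. Ehlers and Finkbeiner proved the problem decidable for rotation-symmetric architectures and undecidable for a pipeline of two processes. We classify all architectures. Call two local input histories adjacent if they occur in a common run. We show that symmetric synthesis is decidable if and only if the paths in this graph have bounded length, uniformly over all programs. This criterion is itself decidable. It holds whenever all processes read all global inputs, however they are wired, and it also holds for some architectures with incomplete information.

## 1 Introduction

A process in a symmetric system has no identity. It shares its program with all other processes, and can learn its position only from what it observes. This restriction can make simple tasks impossible [1], and it changes which systems can be synthesized automatically.

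Without symmetry, the limits of distributed synthesis are well understood. Pnueli and Rosner [14] found both decidable and undecidable architectures, and Finkbeiner and Schewe [11] showed that *information forks* separate the two. The symmetric problem was introduced by Ehlers and Finkbeiner [7, 8]. They solve it when all processes read rotations of the complete input, in time doubly exponential in the specification and exponential in the number of processes. They also show that the two-process pipeline S0 is undecidable, although it has no information fork. To our knowledge, no classification has been given since.

We give one. Two processes with the same input history must act alike, even if they sit at different positions in different runs. A constraint on single runs therefore propagates along chains of runs. We call an architecture *bounded* if such chains cannot be arbitrarily long without repeating a history, and we prove that exactly the bounded architectures are decidable.

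For a bounded architecture, we arrange the histories in a forest and compress an arbitrary implementation one level at a time. Several ingredients come from earlier work. Berwanger, Kaiser, and Puchala [3] solve games by taking knowledge structures up to homomorphic equivalence. Nešetřil and Ossona de Mendez [13] show that structures of bounded tree-depth have small retracts. Choosing retractions by progress measures goes back to Berwanger, Mathew, and Ramanujam [4]. Bollig et al. [6] use that method in a recent classification for a different model, with two distinct programs and lossy links. Changing information hierarchies are studied in [5].

For an unbounded architecture, we extract a periodic chain of runs that can pass messages, and let it simulate a Turing machine. The simulation follows the tradition of [14, 8] and of reachability reductions for automatic graphs [2]. Most of the work lies in obtaining a periodic, finite-state chain from long chains that have no apparent regularity.

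Section 3 states the classification. Section 4 treats the bounded case and Section 5 the unbounded case. The periodic chain is constructed in the appendix.

## 2 Preliminaries

We use the model of [8]. An *architecture* consists of finite sets $P\neq\emptyset$ of processes, $X$ of global inputs, $A$ of input ports, and $B\ne\emptyset$ of output ports, together with a wiring $E:P\times A\to W$. Here $W=X\cup(P\times B)$ is the set of *signals*. Put $\Sigma=2^A$.

A *trace* assigns to all signals bit *streams* of a common length. The *view* of process $p$ is the word over $\Sigma$ formed by the streams of the signals $E(p,a)$. A *strategy* is a function $f:\Sigma^*\to2^B$. A trace is a *run* of $f$ if every process *follows* $f$: its output at time $t$ is $f$ applied to the first $t$ letters of its view. The *symmetric synthesis problem* asks whether some finite-state strategy satisfies a given specification on all infinite runs.

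Besides the standard closure properties of deterministic parity automata, we use two published results.

- **Kamp's theorem [12].** Every first-order sentence over infinite words can be effectively translated into LTL.
- **Progress measures [9].** Suppose that all infinite paths of a countable graph satisfy a parity condition. Then its nodes can be ranked in a well-ordered set so that the condition also holds for every sequence $v_0v_1\ldots$ in which the rank of $v_{i+1}$ is at most the rank of some successor of $v_i$.

## 3 Bounded Architectures

**Definition 1.** The *view structure* $H_{f,t}$ has as vertices the views that occur in runs of $f$ of length $t$. Each such run contributes an *edge*, the tuple $(u_p)_{p\in P}$ of its views. Vertices in a common edge are *adjacent*. A *path* is a sequence of distinct vertices in which consecutive ones are adjacent. An architecture is *bounded* if, for some $N$, no $H_{f,t}$ has a path of length $N$.

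A vertex does not record which process has the view. This is where symmetry enters the definition.

**Theorem 2.**

1. For a bounded architecture, symmetric synthesis is decidable for all $\omega$-regular specifications. If any strategy satisfies the specification, then so does one with a computably bounded number of states.
2. For an unbounded architecture, symmetric synthesis from LTL is undecidable. Indeed, no algorithm separates the formulas satisfied by a finite-state strategy from those satisfied by no strategy.
3. It is decidable whether an architecture is bounded.

In the following examples, a process is given by the tuple of signals it reads.

- The architecture $(x,y,z),(y,z,z)$ is bounded, although one process cannot see $x$. Its edges follow the map $(a,b,c)\mapsto(b,c,c)$, which reaches a fixed point in two steps.
- The architecture $(x,y),(y,x),(x,x)$ has neither communication nor an information fork. It is unbounded, as witnessed by the paths $(w_1,w_1),(w_1,w_2),(w_2,w_2),(w_2,w_3),\ldots$
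- In S0, one process reads $x$ and the other reads the output of the first. The strategy that repeats its last input yields the paths $100\ldots,\ 010\ldots,\ 001\ldots$, so S0 is unbounded.

The proofs use the following vocabulary for families of runs.

**Patterns.** A *pattern* is a set of vertices covered by edges $e=(e_p)_{p\in P}$. An *occurrence* is a pair $(e,s)$ of an edge and a signal; global inputs that no process reads are left out. Whenever $e_p=e'_q$, we identify

$$(e,E(p,a))\ \text{ with }\ (e',E(q,a)),\qquad (e,(p,b))\ \text{ with }\ (e',(q,b)).$$

The resulting classes are the *wires*. The vertex $e_p$ *reads* the wires of the first kind, *writes* those of the second kind, and *touches* both.

A *solution* for $f$ assigns streams of some length $t$ to the wires so that every vertex follows $f$. Equivalently, it is a homomorphism into $H_{f,t}$. A *pair* consists of two solutions with the same strategy and length. It *differs* at a vertex if the two views differ. A pattern is *separated* if some solution gives all vertices distinct views.

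An assignment is a solution for some strategy exactly if vertices whose views agree before a time have the same outputs at that time. Solutions can therefore be truncated and concatenated. They can also be *shortened*: delete every time step at which no two previously equal streams become different. This preserves all equalities and inequalities between streams, and leaves fewer steps than there are distinct streams.

A sequence of wires is *grounded* if every writer of each wire reads an earlier wire of the sequence.

**Lemma 3.** In a finite pattern, the wires on which a pair differs form a grounded sequence when ordered by first difference, with ties broken arbitrarily. If the pattern is separated, then for every grounded sequence some pair differs on exactly its wires.

*Proof.* An output can differ only after an input of its writer has differed. Conversely, start both solutions with a separating one. Continue the first with zeros. In the second, put a single 1 on the $i$th wire in the $i$th additional step. One strategy produces both, because each vertex knows its identity and each writer of a 1 has already read one. ∎

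**Shapes.** A *shape* is a pattern with edges $e_1,e_2,\ldots$, each of which has $|P|$ distinct vertices, two of them designated as *entry* and *exit*. The exit of each edge is the entry of the next, and no other vertices are shared. The entries and exits are the *links* $u_0,u_1,\ldots$ A *factor* consists of consecutive edges. Every path in a pattern is the image of the links of a shape, and solutions of the pattern pull back to that shape.

A shape with $n\geq1$ edges is *descending* if some pair differs at $u_0,\ldots,u_{n-1}$ and agrees at $u_n$. It is a *fork* if both it and its reversal are descending.

## 4 Synthesis in Bounded Architectures

Bounded architectures have no fork, as Lemma 7 below shows by a direct construction. We first draw the consequences of having no fork.

### 4.1 Ordering the Views

Consider a finite separated pattern in which some wires may be *marked*. Marks are needed only in the appendix. A set of vertices is *live* if it is the set of readers of a grounded sequence of unmarked wires. By Lemma 3, the live sets are exactly the sets where a pair that agrees on the marked wires differs.

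Write $u\succeq v$ if every live set containing $v$ contains $u$. Intuitively, $u$ determines $v$. The equivalence classes of this preorder are *clusters*. Put

$$T(v)=\{u\mid u\succeq v\},\qquad D(u)=\{v\mid u\succeq v\}.$$

We use the same notation for clusters.

**Lemma 4 (Hierarchy lemma).** Assume that the architecture has no fork.

1. Adjacent vertices are comparable, and so are any two elements of $D(u)$. The clusters thus form a forest with minimal elements as roots, and every connected set has a least element.
2. If a grounded sequence of unmarked wires has a reader in a cluster $K$, then its first wire with a reader in $K$ is read by all of $K$.
3. If $K$ lies in a live set, then $T(K)$ is live. Moreover, $K$ has a *key wire*: an unmarked wire that is read by all of $K$, touched only inside $T(K)$, and touched in every child cluster of $K$.
4. On a descending shape, a pair that agrees at the first link agrees at the last link.

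*Proof.* Every connected component of a live set is live: use the second solution on that component and the first solution elsewhere.

Two connected live sets $Y,Z$ with connected union are nested. Otherwise, a shortest path in $Y\cup Z$ from $Y\setminus Z$ to $Z\setminus Y$ has its interior in $Y\cap Z$, and its shape is a fork. So if $v$ lies in a live set, then $T(v)$ is the least connected live set containing $v$. Vertices in no live set are below all others. This proves (1) and the first claim of (3).

Claim (2) holds because the readers of every prefix of the sequence form a live set.

For the key wire, apply (2) to a sequence whose set of readers is $T(K)$, and call the resulting wire $z$. Its writers lie in $T(K)\setminus K$. The readers of $z$, together with the sets $T(s)$ for its writers $s$, form a live set. This set contains $K$, and hence $T(K)$. A vertex of a child cluster therefore reads $z$ or lies in such a set $T(s)$. In the latter case, $s$ belongs to that child cluster.

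If (4) failed, the factor beginning at the last link where the pair agrees would be a fork. ∎

### 4.2 Ensuring That the Order Stabilizes

Fix a bounded architecture and a strategy $f$, and write $H_t=H_{f,t}$. A bound $N$ can be computed: by shortening, a path of length $N$ exists at all only if one exists for some strategy and some $t\le N|W|$.

Each $H_t$ is a separated pattern, and we order it without marks. Homomorphisms preserve $\succeq$, since solutions pull back along them. This applies in particular to the map $\pi:H_{t+1}\to H_t$ that deletes the last letter. A cluster $K'$ is a *stable successor* of $K$ if $\pi$ restricts to an order isomorphism from $D(K')$ onto $D(K)$.

For an edge $e$, let $D(e)=\bigcup_pD(e_p)$, which equals $D(K)$ for the highest cluster $K$ meeting $e$. Let $\kappa(e)$ be the class of the pointed structure $(H_t,e)$ under homomorphic equivalence. These classes are partially ordered by the existence of homomorphisms.

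**Lemma 5.** The size of $D(e)$ and the number of values of $\kappa$ are computably bounded, independently of $f$. For every edge $e'$ of $H_{t+1}$, we have $\kappa(e')\le\kappa(\pi e')$. If equality holds, the highest cluster of $e'$ is a stable successor of the highest cluster of $\pi e'$.

*Proof.* We use the folding argument of [13]. A depth-first search forest of $H_t$ has depth at most $N$, and every edge lies on one branch. Give the vertices of $e$ unique labels. Starting from the leaves, fold one sibling subtree onto another whenever they are isomorphic over their common ancestors, respecting edges and labels. By induction on height, only a computably bounded number of vertices remain. This bounds the number of values of $\kappa$.

An endomorphism that fixes $e$ forms a pair with the identity, so it fixes $D(e)$ pointwise. Thus $D(e)$ lies in the retract and has bounded size.

The inequality is witnessed by $\pi$. In the case of equality there is also a homomorphism $\iota:(H_t,\pi e')\to(H_{t+1},e')$. Then $\iota\pi$ fixes $D(e')$ and $\pi\iota$ fixes $D(\pi e')$, so the two maps are inverse order isomorphisms between these sets. ∎

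### 4.3 Putting Everything Together

*Proof of Theorem 2(1).* Let $f$ satisfy the specification, given by a deterministic parity automaton $\mathcal A$. Regard $f$ as an infinite Moore machine whose states are the views. A *configuration* is a pair $(q,e)$ such that some run with edge $e$ leads $\mathcal A$ to state $q$. Every input letter induces a step between configurations.

The *level* of a cluster $K$ is the number of clusters in $D(K)$. Join the forests of all $H_t$ by an artificial root of level 0, which is its own stable successor.

For decreasing $d$, we construct a machine and a set $\mathcal C$ of configurations. The set contains the initial configuration of the machine, is closed under its steps, and satisfies three conditions.

- **(I1)** All infinite paths in $\mathcal C$ are accepting.
- **(I2)** The states are partitioned into *bags* of computably bounded size, one for each cluster of level at most $d$. The bags that meet a configuration lie on one branch. The highest of them is its *owner*.
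- **(I3)** No step increases $\kappa$. A step that preserves $\kappa$ moves the owner to a stable successor.

By Lemmas 4 and 5, these conditions hold for $f$ and a computable $d$, with the clusters as bags. For $d=0$, they give a correct machine of computably bounded size. Enumerating and model checking all machines of that size then decides the problem. It remains to pass from $d$ to $d-1$.

*Describing the bags.* Number the states within each bag. The *name* of a configuration $(q,e)$ consists of $q$, $\kappa(e)$, and the bag level and number of each $e_p$. There are boundedly many names, and a configuration is determined by its owner and its name.

For a level-$d$ bag $K$ with stable successor $K'$, their *profile* is the relation on names given by the $\kappa$-preserving steps from owner $K$ to owner $K'$. Let $\mathcal D$ be a deterministic parity automaton that accepts a sequence of profiles if every infinite thread of names through it, starting anywhere, satisfies the parity condition of $\mathcal A$.

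A bag has at most one stable predecessor. Let $s(K)$ be the state that $\mathcal D$ reaches along the maximal stable chain ending in $K$. By (I1), every infinite stable chain satisfies the parity condition given by $s$. Rank the level-$d$ bags by a progress measure for this graph.

*Merging the bags.* Call two sibling bags of level $d$ *alike* if they have the same size and the same value of $s$, and own the same set of names. In each class of alike bags, keep one of least rank. Redirect all transitions into the other bags, and the initial state if necessary, to the equally numbered states of the kept bag.

The surviving configurations are closed under the new steps, because redirection preserves names. Each parent retains boundedly many child bags, and we merge them into its bag. This gives (I2). Condition (I3) persists because the parent of a stable successor is a stable successor of the parent.

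*Preserving acceptance.* On an infinite path of the new machine, $\kappa$ is eventually constant. From then on, the owners before merging have a constant level. If that level is below $d$, the rest of the path is an old path and is accepting.

Otherwise, the owners are bags $K_0,K_1,\ldots$, where $K_{i+1}$ is the kept representative of a stable successor $K_i'$ of $K_i$. Since $s(K_{i+1})=s(K_i')$, the states $s(K_i)$ form a run of $\mathcal D$, from a reachable state, on the profiles of $(K_i,K_i')$. This run is accepting by the choice of ranks. The names along our path form a thread through these profiles, so the path is accepting. This proves (I1). ∎

## 5 Unbounded Architectures – Undecidability

We show that every unbounded architecture contains the following device for passing messages along a chain of runs.

**Definition 6 (Relay).** A *relay* consists of

- an infinite shape with a solution $\gamma$ of length $\ell$ for a strategy $g$, called the *background*;
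- assignments $\eta_0,\eta_1,\ldots$ of streams of length $\ell$ to the wires, called *pulses*; and
- partial functions $\nu_1,\nu_2,\ldots$ from $\Sigma^\ell$ to $(2^B)^\ell$, called *scripts*, which are undefined on all views of $\gamma$.

A pulse *changes* an edge if it differs from $\gamma$ on a wire of that edge. It changes a vertex if it differs from $\gamma$ in that vertex's view. Let $S_0=\emptyset$, and let $S_i$ consist of the vertices outside $S_{i-1}$ whose view in $\eta_{i-1}$ lies in the domain of $\nu_i$. We require:

- **(R1)** In $\eta_i$, a vertex of $S_i$ outputs $\nu_i$ applied to its view in $\eta_{i-1}$. All other vertices follow $g$.
- **(R2)** Each pulse changes finitely many edges. Each edge is changed by some pulse, and the first such pulse changes its entry.
- **(R3)** For some $c,n\geq1$, the shape and $\gamma$ have period $n$. For all $i\geq1$, we have $\nu_{i+c}=\nu_i$, and $\eta_{i+c}$ is $\eta_i$ moved $n$ edges to the right.

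**Lemma 7.** An architecture with a fork has a relay, and an architecture with a relay is unbounded.

*Proof.* Let $(\alpha,\alpha')$ witness that the fork is descending, and let $(\beta,\beta')$ witness this for its reversal. Chain copies $1,2,\ldots$ of the fork, reversing the even-numbered ones. The background is the concatenation $\alpha\beta$. On copies $i$ and $i+1$, the pulse $\eta_i$ is $\alpha'\beta$ for even $i$ and $\alpha\beta'$ for odd $i$. Elsewhere it is the background. With empty scripts, this is a relay.

In any relay, the concatenation $\gamma\eta_0\cdots\eta_m$ is a solution by (R1). A view in it reveals the first pulse that changes the vertex. For large $m$, (R2) and (R3) thus give arbitrarily long sequences of links in which each view occurs boundedly often. These views form arbitrarily large connected subgraphs of bounded degree, which contain arbitrarily long paths. ∎

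**Lemma 8 (Relay lemma).** Every unbounded architecture has a relay.

The proof is in the appendix.

*Proof of Theorem 2(2).* Fix a relay. After multiplying its periods, we may assume that the indices of pulses changing a common edge differ by less than $c-2$.

Given a Turing machine $M$, encode its configurations as infinite words over an alphabet $\Delta$, padded with blanks. Let $F$ perform one step and shift the result two places to the right. Then $F(d)(k)$ is a function of $d(k-3),d(k-2),d(k-1)$, where negative positions are blank and three blanks yield a blank. Extend this local rule to all of $\Delta^\omega$.

Let $d_i=F^i(d_0)$, where $d_0$ is the initial configuration on the empty tape. We arrange that $d_i$ eventually becomes entirely blank if $M$ accepts. If $M$ rejects, a special symbol $\bot$ appears and remains in all later $d_i$.

*The intended runs.* Divide time into *rounds*. A round consists of a marker $0^m1$ on all wires, one copy of $\gamma$, and one *slot* of length $\ell$ for each pair $(j,\sigma)$ of a residue modulo $c$ and a non-blank symbol. Here $m$ exceeds the length of the rest of the round.

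In round $k$, slot $(j,\sigma)$ carries $\eta_i$ on the edges changed by $\eta_i$, for every $i\equiv j$ with $d_i(k)=\sigma$. Elsewhere it carries $\gamma$. These pulses do not overlap, by the choice of $c$.

A finite-state strategy $f_0$ produces this assignment. For each $j$, a process *receives* a word $r_j$. Its $k$th letter is $\sigma$ if the view in slot $(j,\sigma)$ of round $k$ differs from the view in the copy of $\gamma$, and is blank if there is no such $\sigma$.

A process *enlists* for $j+1$ if it is not enlisted for $j$ and its view in a slot of residue $j$ lies in the domain of the next script. It stores the value of that script and outputs it in slot $(j+1,\sigma)$ of every round $k$ with $F(r_j)(k)=\sigma$. Otherwise it outputs the markers and follows $g$, restarted in each slot and each copy of $\gamma$. A pulse can occur only after the preceding pulse has occurred in an earlier round, so enlisting reproduces the sets $S_i$.

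Let $e$ be an edge whose first pulse is $\eta_i$. For any $d\in\Delta^\omega$, let $h(e,d)$ be the trace obtained on $e$ by using $d,F(d),\ldots$ in place of $d_i,d_{i+1},\ldots$ This is also a run of $f_0$, because no vertex of $e$ lies in $S_0,\ldots,S_i$. In this run the entry receives $d$, and every received word is blank or an iterate of $F$ on $d$.

*The specification.* For all $e$, $d$, and $t$, we impose the following conditions on a trace. Here $p$ is the process at the entry of $e$.

- **(S1)** If the trace agrees with $h(e,d)$ before time $t$, and the outputs of $p$ agree with it at time $t$, then all outputs agree with it at time $t$.
- **(S2)** If the trace agrees before time $t$ with the intended run on the first edge, then the outputs of that edge's entry agree with it at time $t$.
- **(S3)** If $d$ contains $\bot$, then the trace is not $h(e,d)$.

By periodicity, only finitely many edges need to be considered. The markers make the round boundaries locally recognizable. Each round of $h(e,d)$ reveals a letter of $d$ and is determined by boundedly many of the most recent letters. The conditions are therefore first-order definable, and Kamp's theorem gives an LTL formula $\varphi_M$.

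*Suppose that $M$ rejects* and that a strategy $f$ satisfies $\varphi_M$. We show by induction on $t$ that $f$ agrees with $f_0$ on all intended views of length $t$. By the induction hypothesis, the intended traces of length $t$ are runs of $f$. Condition (S2) gives the claim for the first link, and (S1) passes it from the entry of each edge to all its vertices. So every intended run is a run of $f$. An edge far enough to the right then violates (S3).

*Suppose that $M$ accepts.* The set $G=\{d_0,d_1,\ldots\}$ is finite, closed under $F$, and contains the blank word. Its words are eventually blank and avoid $\bot$. Modify $f_0$ so that a process inverts its outputs at the start of a round if one of its received words is not a prefix of a word in $G$. This strategy is finite-state.

Along $h(e,d)$, no process deviates before the entry does, which gives (S1). No process deviates if $d\in G$, which gives (S2). The entry deviates if $d$ contains $\bot$, which gives (S3).

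Accepting and rejecting machines are recursively inseparable, so the claim follows. ∎

*Proof of Theorem 2(3).* Each candidate bound $N$ can be checked, as noted in Section 4.2. By periodicity, a relay has a finite description that can also be checked. We search for a bound and a relay in parallel. By Lemmas 7 and 8, exactly one search succeeds. ∎

The classification removes the rotation hypothesis from the decidability theorem of [8].

**Corollary 9.** Every architecture in which all processes read all global inputs is bounded, whatever the order of the inputs and the internal wiring. For each fixed such architecture, symmetric LTL synthesis is in 2EXPTIME.

*Proof.* Given the strategy, the view of a specified process determines the run. Hence no shape is descending. An unbounded architecture, however, has a descending shape: either a fork or one of the segments constructed in Lemma 12.

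Each view lies in at most $|P|$ edges, so the components of the view structures have bounded size. Consider the game whose positions are these components, up to isomorphism. The system chooses an output for each vertex, and the environment chooses a component among the extended runs. The system loses if some run through the play violates the formula $\varphi$. Each view lies in exactly one component, so the system wins exactly if $\varphi$ is realizable. A nondeterministic Büchi automaton of size $2^{O(|\varphi|)}$ recognizes the losing plays. Determinizing it and solving the parity game takes doubly exponential time. ∎

## 6 Conclusions

Boundedness plays the role for symmetric synthesis that the absence of information forks plays for ordinary distributed synthesis. Access to all inputs is sufficient for it, but not necessary.

We have not determined the exact complexity of synthesis in each bounded architecture, or of testing boundedness. Our general size bound is a tower of exponentials, so the algorithm of [8] remains preferable for rotation-symmetric architectures. It would also be interesting to find similar criteria for synthesis from hyperproperties [10].

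## References

1. D. Angluin. Local and global properties in networks of processors. STOC 1980.
2. P. Barceló, D. Figueira, R. Morvan. Separating automatic relations. arXiv:2305.08727.
3. D. Berwanger, Ł. Kaiser, B. Puchala. A perfect-information construction for coordination in games. FSTTCS 2011.
4. D. Berwanger, A. B. Mathew, R. Ramanujam. A retraction theorem for distributed synthesis. 2016.
5. D. Berwanger, A. B. Mathew, M. van den Bogaard. Hierarchical information and the synthesis of distributed strategies. arXiv:1506.03883.
6. B. Bollig, P. Bouyer-Decitre, M. Függer, D. Ghosh, T. Nowak, N. Sznajder. Distributed LTL synthesis under arbitrary message adversaries. arXiv:2611.04561.
7. R. Ehlers. *Symmetric and Efficient Synthesis.* PhD thesis, Saarland University, 2013.
8. R. Ehlers, B. Finkbeiner. Symmetric synthesis. FSTTCS 2017. arXiv:1710.05633.
9. E. A. Emerson, C. S. Jutla. Tree automata, mu-calculus and determinacy. FOCS 1991.
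10. B. Finkbeiner, C. Hahn, P. Lukert, M. Stenger, L. Tentrup. Synthesizing reactive systems from hyperproperties. CAV 2018.
11. B. Finkbeiner, S. Schewe. Uniform distributed synthesis. LICS 2005.
12. H. Kamp. *Tense Logic and the Theory of Linear Order.* PhD thesis, UCLA, 1968.
13. J. Nešetřil, P. Ossona de Mendez. Tree-depth, subgraph coloring and homomorphism bounds. European Journal of Combinatorics 27, 2006.
14. A. Pnueli, R. Rosner. Distributed reactive systems are hard to synthesize. FOCS 1990.

## A Appendix – Proof of the Relay Lemma

By Lemma 7, we may assume throughout that the architecture is unbounded and has no fork. We first find long shapes along which information flows in one direction. We then construct a background of fixed length, and finally the pulses.

### A.1 Saturating the Markings

Consider shapes that are divided into blocks of bounded length and come with a solution. A *marking* puts labels on some occurrences, and solutions of a marked shape must give equally labelled occurrences equal streams. A pair *respects* the marking if it agrees on all labelled occurrences. A stream is *$d$-dense* in a factor if any $d$ consecutive blocks of the factor contain an unmarked occurrence carrying it.

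**Lemma 10 (Saturation).** Let a class of marked shapes with solutions be closed under taking factors and under adding marks with new labels. Suppose that it has arbitrarily long members over some finite label set. For every $d$, there are a finite label set and numbers $\mu$ and $R\geq d$ with the following property. Call a member over these labels *saturated* if any $d$ consecutive blocks contain at least $\mu$ marked occurrences. Then there are arbitrarily long saturated members, and none has a $d$-dense stream in a factor of $R$ blocks.

*Proof.* Choose the largest $\mu$ for which some finite label set admits arbitrarily long saturated members. It exists because blocks have bounded size. If there were no $R$, marking the dense streams with one new label would achieve $\mu+1$. ∎

Apply the lemma with $d=1$ to all paths, that is, to all shapes with a solution in which the links have distinct views. The blocks are single edges. Call the resulting marks *global* and the bound $R_0$.

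The image of a saturated path in its view structure is a separated pattern. We order it as in Section 4.1, marking the wires that contain a globally marked occurrence. It has the following property.

> **(∗)** Two vertices that touch an unmarked wire are joined by a path of length less than $R_0$, all of whose vertices touch that wire.

Indeed, the definition of wires provides such a path of some length. Its edges inherit their marks from the original path, so it is saturated. The stream of the wire is 1-dense in it, which bounds its length.

### A.2 Finding Tall Hierarchies

The *height* of $T(K)$ is the largest number of clusters on one of its branches.

**Lemma 11.** The images of saturated paths contain live sets $T(K)$ of arbitrarily large height.

*Proof.* We will add further marks, but the order always refers to the global ones. By induction on $h$, we construct a number $L_h$ and a factor-closed class of arbitrarily long paths over finitely many labels with this property:

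> If a pair on the image of a member respects all marks and differs on $K$, and $T(K)$ has height at most $h$, then $T(K)$ does not contain $L_h$ consecutive links.

For $h=0$, this is vacuous with $L_0=1$.

For the induction step, close the class under adding marks and saturate it with $d=L_h$, obtaining a bound $R$. Let $T(K)$ have height at most $h+1$. Among any $L_h$ consecutive links in $T(K)$, one lies in $K$, since otherwise all would lie in one child subtree. By Lemma 4(2), all vertices of $K$ read a common wire on which the pair differs. Its occurrences are unmarked, so its stream is $L_h$-dense along any factor whose links lie in $T(K)$. Thus $L_{h+1}=R+1$ suffices.

A sufficiently long member has two disjoint factors of length $L_h$ with the same shape, marks, and equalities between views. They give a pair on the image of the first factor that respects all marks and differs at every link. If $K$ is the least cluster containing a link of that factor, then $T(K)$ is live and contains all its links. Its height therefore exceeds $h$. ∎

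### A.3 Constructing Cascades

A *cascade* is a shape divided into *segments*, with every vertex declared *active* or *passive*. All links are active. Segment $m$ leads from the link $v_{m-1}$ to the link $v_m$, and these links are the *cuts*. Every pair on every factor must satisfy:

- **(C1)** If it differs at $v_m$, then it differs at all earlier links and at all active vertices of the segments before segment $m$.
- **(C2)** If it agrees at some link, then it agrees at all passive vertices.

A solution is *proper* if the cuts have distinct views.

**Lemma 12.** There are arbitrarily long cascades that have proper solutions and whose segments are descending and of bounded length.

*Proof.* Take a tall live set from Lemma 11 and a vertex $v_0$ at the top of a longest branch. Put $k=2R_0$. By Lemma 4(3) and (∗), every vertex in a non-root cluster of this set reaches the parent cluster $K$ within $k$ steps inside $T(K)$. It first follows the key wire of its own cluster and then that of $K$.

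A path that starts strictly above $K$, stays in $T(K)$, and stops at its first vertex in $K$ has a descending shape, because $T(K)\setminus K$ is live. By Lemma 4(4), its shape and its first vertex determine its last vertex. Given $n$, the number of clusters $K$ that $v_0$ reaches within $kn$ steps inside $T(K)$ is thus bounded in terms of $kn$. If the height is large enough, some cluster $K^*$ of the branch is not among them.

Now descend greedily. Consider the ball of radius $k$ around $v_{m-1}$ inside $T(K^*)$. Take a shortest path within this ball to its least cluster. Let segment $m$ be the shape of this path, and let $v_m$ be its end. This yields $v_0\succ v_1\succ\cdots\succ v_n$.

Declare a vertex active if its image lies in $T(K^*)$. An active vertex of segment $m$ lies in the ball, and hence in $T(v_m)$.

Walk from any vertex named in (C1) along the shape to $v_m$. Until its last step, this walk stays strictly above $v_m$, so its shape is descending. A walk from any link to a passive vertex stays in $T(K^*)$ until its last step, so its shape is descending too. Lemma 4(4) gives (C1) and (C2). ∎

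**Lemma 13.** There are a number $R$ and a factor-closed class of arbitrarily long marked cascades, with proper solutions, bounded segments, and finitely many labels, such that:

- **(C3)** No proper solution has a stream that is 2-dense in a factor of $R$ segments.
- **(C4)** If a pair respects the marks and differs at $v_m$, then its first difference at $v_{m-1}$ occurs strictly earlier than its first difference at $v_m$.

*Proof.* Saturate the class of cascades with proper solutions, using segments as blocks and $d=2$. Let $R_1$ be the resulting bound.

Suppose that a pair respecting the marks first differs at $v_{m+R_1}$ at time $t$, and does not differ at $v_m$ before $t$. By (C1), none of the cuts in between differs before $t$.

In the factor between these cuts, identify all vertices that have equal views in every solution. The quotient has the same solutions, and concatenating finitely many of them shows that it is separated. List the wires of the quotient that differ before $t$, followed by one wire $z$ that $v_{m+R_1}$ reads and that differs at $t$. By Lemma 3, some pair differs on exactly these wires. By (C1), that pair differs at all cuts of the factor, so all of them read $z$.

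The occurrences of $z$ are unmarked, since the original pair differs on $z$. Its stream in a proper solution is therefore 2-dense in $R_1$ segments, a contradiction.

Grouping every $R_1$ segments into one thus establishes (C4) and preserves (C1) and (C2). A second saturation, within the class of all such cascades and all their proper solutions, gives (C3). ∎

### A.4 Constructing the Background

Group every $R+4$ segments into a *stage*. The *type* of a stage in a solution records its segmented shape, its active vertices, its marks, and the equalities between the streams of its occurrences. There are finitely many types.

Let $r$ be least such that there are arbitrarily long proper solutions with at most $r$ distinct streams in each stage. By minimality, there is an $L$ with the following property.

> **(∗∗)** In every proper solution of $L$ consecutive stages, some stage has at least $r$ distinct streams.

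Consider the words of types that arise from proper solutions with at most $r$ streams per stage. They form an infinite factor-closed language. By compactness, there is an infinite word $x$ whose factors all lie in this language and which is *uniformly recurrent*: each factor occurs in every sufficiently long factor. A *typed solution* of a factor of $x$ is a solution of its marked shape that satisfies at least the equalities recorded in its types.

**Lemma 14.** There are a strategy $f$, a length $\ell$, and streams for the labels such that, with these fixed, $x$ has a typed solution $\gamma$, and every factor $w$ of $L+3$ stages has two typed solutions that differ at the last cut.

*Proof.* By concatenation, it suffices to treat one $w$. Take a long factor of $x$ with a proper typed solution. Truncate the solution at the least length $t$ at which two copies of $w$ end in different views.

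At length $t-1$, all copies of $w$ end in the same view. These copies occur with bounded gaps. By (C1), the view at each later cut is determined by this common view and a word of bounded length. So the cuts after the first copy carry boundedly many views at length $t-1$, and at most $|\Sigma|$ times as many at length $t$.

In the part after the first copy, use a single solution for all stages that have the same type and the same views at both ends. This part, together with the two distinguished copies of $w$, now involves boundedly many streams. Shortening them jointly gives a length bounded independently of the long factor.

Only finitely many choices remain for the length, the relevant part of the strategy, and the label streams. One choice works for arbitrarily long factors, and hence for every prefix of $x$. König's lemma gives $\gamma$. ∎

### A.5 Constructing the Pulses

A *window* consists of $L+3$ consecutive stages of $x$, numbered from 1. By Lemma 14, it has a typed solution $\beta$ that differs from $\gamma$ at the last cut. Let $t_m$ be the least length at which their truncations differ at the cut $v_m$. By (C4), these lengths strictly increase with $m$.

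For $1\le t\le\ell$, define a solution $\beta_t$ of length $t$, from the start of the window onwards. Suppose that $t=t_m$, where $v_m$ is the end of stage 1 or a later cut, but not the last cut. Then $\beta_t$ equals the truncation $\beta|_t$ up to the first link where it agrees with $\gamma|_t$, and equals $\gamma|_t$ from there on. By (C1), this link lies in segment $m+1$. For all other $t$, let $\beta_t=\gamma|_t$. Put

$$\bar\gamma=\gamma\;\gamma|_1\cdots\gamma|_\ell,\qquad \tau=\gamma\;\beta_1\cdots\beta_\ell .$$

These are solutions for a common strategy $g$ that does not depend on the window. The background of our relay is $\bar\gamma$.

**Lemma 15.**

1. The solution $\tau$ changes only edges of the window, and only those whose entry it changes. It changes all links of stages $1,\ldots,L+2$.
2. It agrees with $\bar\gamma$ on marked occurrences and passive vertices, and it satisfies the equalities of the type of stage 1.
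3. Let $u$ be an active vertex in a segment $m$ of stages $3,\ldots,L+2$. Its view in $\tau$ is not a background view, and is shared only with active vertices of segments $m-2,\ldots,m+2$.
4. One of the stages $3,\ldots,L+2$ is *exact*: if two of its vertices have the same view in $\tau$, then its type equates their corresponding outputs.

*Proof.* Claims (1) and (2) follow from the construction, (C1), and (C2).

For (3), a view reveals which parts $\beta_t$ differ from $\gamma|_t$, because it begins with the view in $\gamma$. By (C1), $u$ differs in part $t_{m+1}$. It does not differ in part $t_{m-2}$. In contrast, active vertices of segments up to $m-3$ differ in part $t_{m-2}$, and vertices of segments from $m+3$ on do not differ in part $t_{m+1}$. Passive vertices and background views differ in no part.

For (4), let $t=t_m$ for the last but one cut $v_m$. On stages $3,\ldots,L+2$, the concatenation $\gamma|_t\,\beta|_t$ is a typed solution. It is proper, because its two halves first differ at a different time at each cut. By (∗∗), some stage has at least $r$ streams in it, and hence no equalities beyond those of its type. Equal views in $\tau$ give equal views in this solution, and therefore equal outputs. ∎

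Start window 0 at the beginning of $x$, and start window $i+1$ at an exact stage of window $i$. Make all choices depend only on the types and the values of $\gamma$ in the current window. Two windows eventually agree in these data. Discard everything before the first of them, and repeat the part between their starting points forever. All chosen windows of the resulting periodic shape are copies of original ones, so Lemma 15 still applies. Renumber them from 0, and let $\tau_i$ be the solution for window $i$.

Put $\eta_0=\tau_0$. For $i\geq1$, we join the background on the left to $\tau_i$ on the right, inside the first stage of window $i$.

Number the segments of this stage $1,\ldots,R+4$. *Tie* two of its occurrences if the type equates them and their segment numbers differ by at most 2, and take the classes generated by ties. Let $\eta_i$ equal $\tau_i$ on every class that meets a segment from $R+2$ on, and on all later stages. Elsewhere, let $\eta_i$ equal $\bar\gamma$.

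By Lemma 15(2), both $\tau_i$ and $\bar\gamma$ are constant on each class, and a class on which they differ is unmarked. Such a class cannot meet both a segment up to 3 and a segment from $R+2$ on. Otherwise, its stream in a proper solution of this type would be 2-dense in segments $3,\ldots,R+2$, contradicting (C3).

Thus $\eta_i$ is the background on segments 1 to 3. Occurrences identified at a link inside the stage are tied, so $\eta_i$ is a well-defined assignment to wires. Every vertex has either its background inputs and outputs or those of $\tau_i$, except possibly the active vertices of segments $4,\ldots,R+1$. Call these vertices *exceptional*. All other vertices follow $g$.

Define $\nu_i$ to map the view of each exceptional vertex in $\eta_{i-1}$ to its outputs in $\eta_i$. We check by induction on $i$ that this is well defined, that (R1) holds, and that $S_i$ contains the exceptional vertices and lies in the first stage of window $i$.

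A vertex outside $S_{i-1}$ has in $\eta_{i-1}$ either its background view or its view in $\tau_{i-1}$. The first stage of window $i$ is disjoint from $S_{i-1}$, and $\eta_{i-1}$ equals $\tau_{i-1}$ there. Suppose that $u'\notin S_{i-1}$ shares its view with an exceptional vertex $u$. By Lemma 15(3), $u'$ lies within two segments of $u$, and hence in the same stage. This stage is exact for window $i-1$, so the corresponding outputs of $u$ and $u'$ are tied. They therefore agree in $\eta_i$, which completes the induction.

For (R2), Lemma 15(1) shows that each pulse changes finitely many edges and that the pulses together change all edges. For $i\geq1$, every edge in the first stage of window $i$ has already been changed by $\eta_{i-1}$. So the first pulse $\eta_i$ that changes an edge coincides there with $\tau_i$, and it changes the entry by Lemma 15(1).

Finally, (R3) holds because the construction is periodic. We have obtained a relay, which proves Lemma 8. ∎
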